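\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\fg}{\mathfrak g}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fh}{\mathfrak h}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\CC}{\mathbb C}
\newcommand{\OO}{\mathbb O}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cW}{\mathcal W}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cC}{\mathcal C}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}

\begin{document}

\title{Higher Spin Gravity Has No Local Sh-Lie Algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Berends, Burgers and van Dam proposed to construct the interactions of massless particles of spin $>2$ order by order, and Fulp, Lada and Stasheff identified the resulting gauge structure as an sh-Lie algebra. In (anti-)de Sitter space the first order is known. It has been disputed whether the construction continues with vertices that are local for each choice of spins. We prove a no-go theorem in every dimension $\geq4$ for Fronsdal fields carrying the standard higher spin symmetry. If the first order gauge transformations send each field to finitely many fields, then the second order ones do not, and the cubic action diverges on the fields generated from smooth, compactly supported data. We assume no bound on the number of derivatives and use no boundary condition or resummation.
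\end{abstract}

\maketitle

\section{Introduction}

The interactions of massless particles of spin one and two are dictated by gauge invariance. If the free action and its gauge transformations are deformed together, Yang-Mills theory and general relativity result. Fronsdal \cite{Fr} found free actions for all higher spins and asked for their interactions. Berends, Burgers and van Dam \cite{BBvD} set the problem up order by order, with gauge transformations that are power series in the fields. Fulp, Lada and Stasheff \cite{FLS} showed that such transformations, when they close, define an sh-Lie ($L_\infty$) algebra on the sum of the space $\Xi$ of parameters and the space $\Phi$ of fields. That theorem says what a higher spin gauge algebra would be. Our concern is whether there is one.

The question has content only if the vertices are required to be local \cite{BH}. In flat space the spin three vertex of Berends, Burgers and van Dam is obstructed \cite{BBL}. In (anti-)de Sitter space the prospects have looked much better. The Killing tensors of an infinite tower of fields form the higher spin algebra \cite{FV,Ea}. This algebra is essentially unique \cite{BPST,MZ}, and it acts on the free fields by the representation of Flato and Fronsdal \cite{FF,Va04}. We call a theory with this rigid symmetry a theory of \emph{type A}. Its cubic vertices are known \cite{ST16}. Their order grows with the spins, but each is of finite order. Such growth is in itself no obstacle to locality, as conformal higher spin gravity shows \cite{Se}.

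What happens beyond the cubic vertices is disputed. The closest earlier result is that of Sleight and Taronna \cite{ST17}, who, following \cite{BEPS}, reconstruct the quartic vertex of the type A theory from a boundary correlation function. They find it as nonlocal as a particle exchange. Their argument depends on the treatment of an infinite sum over spins, and its interpretation has been questioned \cite{Ne}. They also observe that improvement terms in the cubic vertices move the nonlocality out of the quartic vertex, and they ask whether that vertex can be removed while the cubic ones stay local. Thus the argument does not decide whether the identities of Berends, Burgers and van Dam have a local solution. Gelfond and Vasiliev \cite{GV,Va22} have proposed locality at fixed spins as the right notion for the theory, and there are positive results in its holomorphic sector \cite{Di}. A recent account of the dispute is given in \cite{KN}.

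Our purpose is to settle the question in the setting of \cite{FLS}, where the gauge transformations are multilinear maps into the space of fields. We show that for Fronsdal fields of type A, in dimension $d+1\geq4$, \emph{no local action is invariant under local gauge transformations of the direct sum of the fields}. Enlarging the space of fields to receive the second order transformations does not help, because the cubic action then diverges. Arbitrary improvement terms are allowed, as are parity violation and either sign for each kinetic term. The quartic vertex plays no part.

The reason is a count of dimensions. In a local theory, the currents of large spin would be transformed into one another by the rigid symmetry. A pair of particles consists of four singletons and depends on $4(d-1)$ variables. The symmetric tensor currents have room for only $2d+1$. A version of Bernstein's inequality then forces the currents to vanish.

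The framework is described in Section 2, and Section 3 collects the representation theory we need. In Section 4 we show that the two-particle states which the currents do not detect are preserved by the symmetry. The dimension count is carried out in Section 5, and an explicit recursion in Section 6 makes its conclusion uniform. The main theorem is stated and proved in Section 7. Finally, Section 8 treats field equations that are not derived from an action and describes the limits of the result.

\section{The framework}

We work on de Sitter or anti-de Sitter space of dimension $d+1\geq4$, with a base point $o$, and we use complex coefficients. Let $\fg=\so(d+2)$ be the isometry algebra and $\fk=\so(d+1)$ the stabilizer of $o$. An operator is \emph{invariant} if it is built from the metric, the volume form and the covariant derivative, with constant coefficients. Let $E_j$ be the bundle of traceless symmetric tensors of rank $j$, with $E_j=0$ for $j<0$.

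The fields $\phi^c$ have spins $s_c\geq0$. We assume that there are at most $\kappa$ fields of each spin, for some constant $\kappa$. A field of spin $s$ is a section of $E_s\oplus E_{s-2}$, and its gauge parameter is a section of $E_{s-1}$. The free action is $\frac12\sum_c\int\phi^c\cdot G_c\phi^c$. Here $G_c$ is a nonzero multiple of Fronsdal's self-adjoint operator, or of a Klein-Gordon operator if $s_c=0$. We have $G_c\nabla=0$, where $\nabla\xi$ is the symmetrized gradient. The solutions of $\nabla\xi=0$ are the \emph{Killing tensors}. For a field of spin $s$ they form the irreducible $\fg$-module $F(s-1,s-1)$ of highest weight $(s-1,s-1,0,\dots)$.

Let $\Phi_0$ and $\Xi_0$ be the spaces of smooth, compactly supported fields and parameters with finitely many nonzero components. One looks for an action and gauge transformations
\begin{align*}
S&=\frac12\int\phi\cdot G\phi+\frac g6\int\phi\cdot J(\phi,\phi)+\cdots,\\
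\delta(\xi)\phi&=\nabla\xi+gT_1(\xi,\phi)+\frac{g^2}2T_2(\xi,\phi,\phi)+\cdots
\end{align*}
with $\delta(\xi)S=0$. A multilinear map is \emph{local} if, for each choice of the labels of its inputs and output, it is an invariant differential operator of finite order. The order may depend on the labels in any way.

\begin{definition}\label{system}
A \emph{local gauge system} consists of local maps $J,T_1,T_2$, with $\int\chi\cdot J(\phi,\psi)$ totally symmetric and $T_2$ symmetric in the two fields, such that:

(a) for given labels of $\xi$ and $\phi$, only finitely many components $T_1(\xi,\phi)^c$ are nonzero;

(b) for all $\phi\in\Phi_0$,
\begin{align}
\int T_1(\xi,\phi)\cdot G\phi+\frac12\int\nabla\xi\cdot J(\phi,\phi)&=0
&&\text{for all }\xi,\label{N1}\\
\int T_2(\xi,\phi,\phi)\cdot G\phi+\int T_1(\xi,\phi)\cdot J(\phi,\phi)&=0
&&\text{for Killing }\xi.\label{N2}
\end{align}
Here $\xi$ always has finitely many nonzero components.
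\end{definition}

Equations \eqref{N1} and \eqref{N2} are the terms of order $g$ and $g^2$ in $\delta(\xi)S=0$. The quartic vertex is absent from \eqref{N2} because $\nabla\xi=0$. Condition (a) makes \eqref{N2} a finite sum, and it is automatic if the gauge transformations preserve $\Phi_0$. It holds for the known cubic vertices when those in which one spin exceeds the sum of the other two are written with gauge invariant currents; see \cite{JT}. We make no such assumption on $T_2$.

Vary \eqref{N1} and \eqref{N2} with respect to $\phi^c$. For solutions $u,v$ of the free equations, any parameter $\eta$ and any Killing tensor $\xi$, we obtain
\begin{gather}
J_c(\nabla\eta,v)=-G_cT_1(\eta,v)^c,\label{E1}\\
J_c(\xi u,v)+J_c(u,\xi v)+\sum_bB_{cb}(\xi)J_b(u,v)=-G_cT_2(\xi,u,v)^c.\label{E2}
\end{gather}
Here $\xi u=T_1(\xi,u)$ is again a solution, $B(\xi)$ is the formal adjoint of $T_1(\xi,\cdot)$, and the sum over $b$ is finite.

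We next describe the rigid symmetry. Write $\fg$ as the sum of $\so(d)$, the line of the energy, and the spans of the raising operators $P_\mu$ and of the lowering operators $K_\mu$, $1\leq\mu\leq d$. We do this so that $\fk$ is spanned by $\so(d)$ and the $P_\mu-K_\mu$. The \emph{singleton}
$$\cS=\CC[q]/(q\cdot q),\qquad q\in\CC^d,$$
is the irreducible $\fg$-module with scalar ground state of energy $d/2-1$. It is unitarizable, and $\fg$ acts on it by differential operators on the null cone. In particular, $P_\mu$ acts as $q_\mu$ and $\so(d)$ acts by rotations.

Let $A$ be the image of $U(\fg)$ in ${\rm End}\,\cS$. The \emph{higher spin algebra} $\fh\subset A$ is spanned by the symmetrized products of an odd number of elements of $\fg$. By \cite{Ea,FF,Va04},
$$\fh=\bigoplus_{s=2,4,\dots}F(s-1,s-1),\qquad \cS\otimes\cS=\bigoplus_{s\geq0}H_s,$$
where $H_s$ is irreducible with ground states of energy $d-2+s$ and spin $s$. The Lie algebra $\fh$ acts on the tensor powers of $\cS$. The symmetric square is the sum of the $H_s$ with $s$ even.

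\begin{definition}\label{typeA}
The system is of \emph{type A} if its fields include one field $\phi_s$ of each even spin $s\geq0$ with the following property. The Killing tensors of the $\phi_s$ can be identified with $\fh$, and each $H_s$ can be embedded in the space of formal solutions for $\phi_s$ at $o$ modulo gauge, both $\fg$-equivariantly. Under these identifications $T_1(\xi,\cdot)$, for $\xi\in\fh$, acts on solutions modulo gauge and restricts to the natural action on the symmetric square of $\cS$.
\end{definition}

This is a condition on the free fields only. It holds for the linearization of Vasiliev's equations in any dimension \cite{Va04,IS}. Since further fields are allowed, it covers the models with odd spins or with Chan-Paton factors.

Finally, the term of order $g^3$ in $\delta(\xi)S$ contains the variation of the cubic action along $T_2$. This is a sum over all intermediate fields $c$.

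\begin{definition}
The system is \emph{bounded} if, for every Killing tensor $\xi$ and all $\phi,\psi\in\Phi_0$, the terms of the series
\begin{equation}\label{series}
\sum_c\int T_2(\xi,\phi,\phi)^c\cdot J_c(\psi,\psi)
\end{equation}
form a bounded set.
\end{definition}

This is weaker than convergence of \eqref{series}.

\section{Modes and harmonics}

Our space-time and the round sphere are real forms of one complex quadric. They have the same invariant operators, with the same formal adjoints.

For a tensor bundle $\tau$, let $\Gamma(\tau)$ be its space of formal sections at $o$. It is the dual of $\cP(\tau)=U(\fg)\otimes_{U(\fk)}\tau_o^*$. The $\fg$-finite vectors of $\Gamma(\tau)$ are the polynomial sections, which we call \emph{harmonics}. They realize every finite jet at $o$. Integration over the sphere, written $\int_S$, gives them a nondegenerate invariant pairing.

For a highest weight $\mu$ of $\so(d)$ we always put $\ell=\mu_1$. If $\mu=(\ell,0,\dots)$, we call $\mu$ \emph{symmetric} and write it as $\ell$. Let $F(N,\mu)$ be the finite-dimensional $\fg$-module of highest weight $(N,\mu)$. For an integer $N$, let $M(N,\mu)$ be the generalized Verma module with ground states of type $\mu$ and energy $d+N$. It is freely generated by them over $\CC[P]$. We call
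$$t=N-\ell$$
its \emph{excess}. The infinitesimal character of $M(N,\ell)$, and that of $F(N,\ell)$, is
\begin{equation}\label{char}
(N+d/2,\ \ell+d/2-1,\ \rho'),\qquad \rho'=(d/2-2,d/2-3,\dots),
\end{equation}
where $\rho'$ is empty if $d=3$. We use three standard facts.

\medskip
(F1) The harmonics of $E_j$ are the $F(N,\ell)$ with $\ell\leq j\leq N$, each occurring once. A tensor bundle of rank $j$ has only harmonics with $\ell\leq j$. This is the branching rule from $\fg$ to $\fk$.

\smallskip
(F2) $\Hom_\fg(M(N,\mu),\Gamma(\tau))=\Hom_{\so(d)}(\mu,\tau_o)$, because $M(N,\mu)$ is induced from $\so(d)$ as a $\fk$-module. For $\tau=E_j$ this space has dimension one if $\mu$ is symmetric and $\ell\leq j$, and is zero otherwise.

\smallskip
(F3) The modules $M(N,\mu)$ with $t\geq0$ lie above the unitarity bound and are irreducible. Their infinitesimal characters are distinct and are those of finite-dimensional modules. For any excess, $F(k,k)\otimes M(N,\mu)$ is filtered by modules $M(N',\mu')$ with $|N'-N|\leq k$ and $|\ell'-\ell|\leq k$. It is therefore their direct sum when $t\geq2k$.

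\medskip
We need a way of replacing lowest weight modules by harmonics. For a $\fg$-module $M$, let $M^\natural$ be the $\fk$-finite part of $M^*$, and let $M^\flat$ be the $\fg$-finite part of $(M^\natural)^*$. Suppose $Y$ is a $\fg$-module all of whose vectors are $\fk$-finite. A $\fg$-map $f:M\to Y^*$ is then the same as a $\fg$-map $Y\to M^\natural$, so it determines
$$f^\flat:M^\flat\longrightarrow Y^*.$$
This construction is natural in $M$ and $Y$. It commutes with finite direct sums and with tensoring by finite-dimensional modules. In particular, it commutes with invariant differential operators.

\begin{lemma}\label{flat}
Let $N\geq\ell$ and let $f:M(N,\ell)\to\Gamma(E_j)$ be a nonzero $\fg$-map. Then $f^\flat\neq0$ if and only if $j\leq N$.
\end{lemma}

\begin{proof}
Put $M=M(N,\ell)$. By \eqref{char}, $M^\flat$ is a sum of copies of $F(N,\ell)$. So $f^\flat=0$ for $j>N$, by (F1).

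The module $M^\natural$ is a principal series module for $\so(d+1,1)$, and it is multiplicity free over $\fk$. The dual principal series is $M(-d-N,\ell)^\natural$. This contains the self-dual module $F(N,\ell)$, which is a quotient of $M(-d-N,\ell)$. Hence $M^\natural$ maps onto $F(N,\ell)$. For $\ell\leq j\leq N$, the unique copy of $E_j$ in $M^\natural$ survives in that quotient, and so $f^\flat\neq0$.
\end{proof}

Fix $m$. Let $\cW_m$ be the space of those linear functionals on the formal solutions of spins $\leq m$ which depend on finitely many Taylor coefficients. Let $W_m\subset\cW_m$ consist of the gauge invariant ones. Then $(\cW_m\otimes\cW_m)^*$ is the space of formal fields in two points which solve the free equations in each point. Bilinear differential identities such as \eqref{E2} hold on this space.

\begin{lemma}\label{lift}
If $\ell>2m$, every $\fg$-map $F(N,\mu)\to(W_m\otimes W_m)^*$ lifts to $(\cW_m\otimes\cW_m)^*$.
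\end{lemma}

\begin{proof}
Write $F=F(N,\mu)$. We must extend a map $W_m\otimes W_m\to F^*$, first to $\cW_m\otimes W_m$ and then to $\cW_m\otimes\cW_m$. The gauge transformations give an exact sequence
$$0\to W_m\to\cW_m\to\cP(\tau)\to L^*\to0,$$
where $\tau$ is the bundle of parameters of these fields and $L$ is their space of Killing tensors. Among $\fk$-finite modules, $\cP(\tau)\otimes Y$ is projective for every $Y$. So the two obstructions lie in
$$\Ext^2(L^*\otimes Y,F^*)=\Ext^2(Y,L\otimes F^*),\qquad Y=W_m\text{ or }\cW_m.$$

The harmonics of the fields of spin $\leq m$ have infinitesimal characters on the finitely many closed curves $(x,\ell'+d/2-1,\rho')$, with $x\in\CC$ and $0\leq\ell'\leq m$. Since $\ell>2m$, no constituent of $L\otimes F^*$ has its character on these curves. Some central element of $U(\fg)$ therefore vanishes on the curves and is invertible on $L\otimes F^*$. It annihilates all formal fields of spin $\leq m$. As the characters on the curves are self-dual, it also annihilates $Y$. Hence the $\Ext$ groups vanish.
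\end{proof}

\section{A preliminary result}

From here to the end of Section 6 we assume that we are given a bounded local gauge system of type A. Put
$$\cO=\cS^{\otimes4},\qquad \cO_m=\bigoplus_{a,b\leq m}H_a\otimes H_b,\qquad V=\bigoplus_{k=1,3,5,7}F(k,k)\subset\fh .$$
The $\fg$-module $\cO$ is unitarizable, hence semisimple. Each element of $A\otimes A$ is finite under the adjoint action of $\fg$, so it maps a given $H_a$ into a finite sum of $H_b$'s. Consequently each element of $A^{\otimes4}$ maps $\cO_m$ into some $\cO_{m'}$.

By \eqref{E1} and condition (a), $J_c$ is gauge invariant on solutions of spin $\leq m$ once $s_c$ is large compared with $m$. It then defines a $\fg$-map from $\cO_m$ to formal sections, which we take to be zero on $H_a\otimes H_b$ if $a$ or $b$ is odd. The projection onto the summands with $a$ and $b$ even commutes with $\fh$.

\begin{definition}
A \emph{mode} is a $\fg$-map $w:M(N,\mu)\to\cO_m$ with $t\geq0$. When $\ell$ is large compared with $m$, we call $w$ \emph{silent} if, for every field $c$ with $s_c\geq\ell$, the components of $J_c\circ w$ in the bundles $E_j$ with $j\leq N$ vanish.
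\end{definition}

By (F2), only the ranks $\ell\leq j\leq N$ matter. Thus \emph{silence imposes at most $2\kappa(t+1)$ linear conditions on $w$, and none unless $\mu$ is symmetric}. This bound does not depend on $m$, which is the reason for disregarding the ranks $j>N$.

Boundedness enters through the following lemma.

\begin{lemma}\label{orth}
For each $m$ there is an $\ell_0$ with the following property. Let $\mathcal B$ be the space of formal fields in two points, with spins $\leq m$. Let $\alpha\in V\otimes\mathcal B$ be $\fg$-finite, and let $\beta\in\mathcal B$ lie in a copy of $F(N,\ell)$ with $\ell\geq\ell_0$. Then $\int_ST_2(\alpha)^c\cdot J_c(\beta)=0$ for every $c$.
\end{lemma}

\begin{proof}
Consider fields of spin $\leq m$ supported in a closed ball about $o$. By polarization, the forms
$$\int T_2(\xi,\phi,\phi')^c\cdot J_c(\psi,\psi'),\qquad\xi\in V,$$
are bounded in $c$ for each choice of the arguments. By the Banach-Steinhaus theorem, they are bounded by a constant times a product of $C^n$ norms, with $n$ independent of $c$. For fixed $\xi,\phi,\phi'$, the kernel of the resulting form in $\psi,\psi'$ is thus a distribution of order at most $n'$, where $n'$ depends only on $n$ and $d$. This kernel is supported on the diagonal. So it annihilates every test field in two points whose derivatives of order $\leq n'$ vanish on the diagonal.

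Let $\nu_j(\psi,\psi')=\psi\otimes\nabla^{(j)}\psi'$, with symmetrized derivatives. These are the Taylor coefficients of a field in two points in the directions normal to the diagonal. Any finite number of them can be prescribed independently. We can write $J_c=\sum_jD_{cj}\nu_j$, a finite sum with invariant linear differential operators $D_{cj}$. The preceding paragraph says that
$$D_{cj}^\dagger\,T_2(\xi,\phi,\phi')^c=0\qquad\text{for }j>n',$$
as an identity of differential operators. Hence
$$\int_ST_2(\alpha)^c\cdot J_c(\beta)=\sum_{j\leq n'}\int_SD_{cj}^\dagger T_2(\alpha)^c\cdot\nu_j(\beta).$$
By (F1), each of these $\nu_j(\beta)$ vanishes when $\ell>2m+n'$.
\end{proof}

\begin{theorem}\label{silent}
For each $m$ there is an $\ell_1$ such that, if $w:M(N,\mu)\to\cO_m$ is a silent mode with $\ell\geq\ell_1$ and $t\geq14$, then the map
$$V\otimes M(N,\mu)\to\cO,\qquad\xi\otimes x\mapsto\xi\,w(x),$$
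restricts to a silent mode on each irreducible summand.
\end{theorem}

\begin{proof}
Write $M=M(N,\mu)$. The type A embeddings give a map $\cO_m\to(W_m\otimes W_m)^*$. By Lemma \ref{lift}, we can lift $w^\flat$ to
$$\hat w:M^\flat\to(\cW_m\otimes\cW_m)^*.$$
If $s_c<\ell$, then $J_c\hat w=0$ by (F1). If $s_c\geq\ell$, then $J_c$ is gauge invariant and $J_c\hat w=(J_cw)^\flat$. By Lemma \ref{flat}, therefore, \emph{a mode is silent exactly when $J_c\hat w=0$ for all $c$}, and any lift may be used for this test.

By (F3), $V\otimes M$ is a direct sum of modules of excess $\geq0$. Apply $T_1(\xi,\cdot)$ to each of the two arguments of $\hat w$ and add the results. This gives a $\fg$-map $\hat w'$ on $V\otimes M^\flat=(V\otimes M)^\flat$. By condition (a), its values have spins $\leq m'$, where $m'\geq m$ depends only on $m$. By naturality, $\hat w'$ is a lift for the modes in the statement. So we must show that $J_c\hat w'=0$.

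Since $J_b\hat w=0$ for all $b$, equation \eqref{E2} gives
$$J_c\hat w'=-G_cy,\qquad y(\xi\otimes x)=T_2(\xi,\hat w(x))^c.$$
Restrict $y$ to an irreducible summand $F$ of $V\otimes M^\flat$. By (F1), we may suppose that $F=F(N',\ell')$, and here $\ell'\geq\ell-7$. Lemma \ref{orth}, applied with $m'$, gives
\begin{equation}\label{null}
\int_Sy(f)\cdot G_cy(f')=0\qquad\text{for all }f,f'\in F.
\end{equation}

The free action defines a symmetric bilinear form on the multiplicity space $\Hom_\fg(F,\Gamma(E_s\oplus E_{s-2}))$, where $s=s_c$. This form has rank at most one. Indeed, the space has dimension at most two, with equality only if $\ell'\leq s-2$ and $s\leq N'$. In that case $F$ occurs among the parameters and is not the module of Killing tensors, so its gradient is a nonzero element of the radical.

For a form of rank at most one, every isotropic vector lies in the radical. Hence \eqref{null} implies $G_cy=0$.
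\end{proof}

\section{Four singletons}

For $a\in A$, let $a_i\in A^{\otimes4}$ be $a$ acting on the $i$-th factor. An element $\xi\in\fh$ acts on $\cO$ as $\sum_i\xi_i$. Let $R_n\subset A^{\otimes4}$ be the span of the products of at most $n$ such operators with $\xi\in V$. It is stable under the adjoint group of $\fg$.

Let $\OO\subset\fg$ be the adjoint orbit of a long root vector. It is irreducible and spans $\fg$. For $e\in\OO$ put
$$\Delta(e)=\prod_ie_i\ \prod_{i<j}(e_i-e_j)(e_i+e_j).$$
The first lemma adapts the reduction by commutators used in Joseph's proof of Bernstein's inequality \cite{Co}. The complication is that $\fh$ contains only odd elements and acts on all four factors at once.

\begin{lemma}\label{comm}
There is a constant $c_0>0$ with the following property. For every $n\geq1$ there is a finite-dimensional subspace $A_n\subset A^{\otimes4}$, and for every $e\in\OO$ there is a subspace $\cQ\subset R_{2n}$ of dimension at least $c_0n^{8(d-1)}$, such that
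$$\Delta(e)^{20n}\in R_{21n}\,Q\,A_n\qquad\text{for every nonzero }Q\in\cQ.$$
The right side denotes the span of the products.
\end{lemma}

\begin{proof}
Write $q\cdot q=2p\bar p+\sum_{\alpha=1}^{d-2}u_\alpha^2$ and put $u_0=p$. The $u_\alpha$, $0\leq\alpha\leq d-2$, are coordinates on the part $p\neq0$ of the cone. Both $u_\alpha$ and $p\,\partial/\partial u_\alpha$ belong to $\fg$, and $p\in\OO$. We may enlarge $A_n$ to be stable under the adjoint group, so it is enough to treat $e=p$. Put $\Delta=\Delta(p)$.

Taking symmetrized products, we find in $R_1$ the operators
$$x_{j\alpha}=\sum_ip_i^{2j}u_{i\alpha},\qquad
X_{j\alpha}=\sum_i\Bigl(p_i^{2j+1}\partial_{i\alpha}+j\,\delta_{\alpha0}\,p_i^{2j}\Bigr),\qquad0\leq j\leq3.$$
There are $4(d-1)$ of each kind. The Vandermonde matrix $(p_i^{2j+1})$ has determinant $\pm\Delta$. So, where $\Delta\neq0$, the $x_{j\alpha}$ are local coordinates and the vector fields underlying the $X_{j\alpha}$ form a frame. The ordered monomials $x^\beta X^\gamma$ with $|\beta|,|\gamma|\leq n$ are therefore linearly independent. Let $\cQ$ be their span.

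Let $0\neq Q\in\cQ$ and $I_k=R_kQA^{\otimes4}$. Then $[R_1,I_k]\subset I_{k+1}$. The differential operator $Q$ has order at most $n$. So at most $n$ commutators with suitable $x_{j\alpha}$ turn it into a nonzero function $h\in I_n$. This function is a polynomial in the $u_{i\alpha}$ of degree at most $7n+6n+7n=20n$.

If a polynomial $f$ lies in $I_k$, then commutators with the $X_{j\alpha}$ and Cramer's rule give $\Delta\,\partial_{i\alpha}f\in I_{k+1}$. For $f=\Delta^rh'$ it follows that
$$\Delta^{r+1}\partial_{i\alpha}h'=\Delta\,\partial_{i\alpha}f-rf\,\partial_{i\alpha}\Delta\in I_{k+1}.$$
Differentiating $h$ down to a nonzero constant, we obtain $\Delta^{20n}\in I_{21n}$. All the factors introduced on the right lie in a finite-dimensional space that depends only on $n$.
\end{proof}

The factors $e_i+e_j$ correspond to two singletons cancelling each other and leaving a single massless particle. The next lemma shows that this cannot happen at large excess. Its proof uses two published results.

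The first is the theorem of Fernando and Kac \cite{Fe}: the elements of a finite-dimensional Lie algebra which act locally finitely on a given finitely generated module form a subalgebra. The second is Kostant's theorem \cite{Ko}: if $L$ has infinitesimal character $\chi$ and $U$ is finite-dimensional, then $U\otimes L$ is a sum of modules with generalized infinitesimal characters $\chi+\nu$, where $\nu$ runs over the weights of $U$.

Let $Z$ be the center of $U(\fg)$, acting diagonally on $\cO$. For fixed $t$ and $\ell\in\CC$, let $\chi_\ell$ be the character \eqref{char} with $N=\ell+t$.

\begin{lemma}\label{ideal}
Let $t\geq k\geq1$ be integers. For all but finitely many $\ell$ there is an identity
$$1=\sum_{e\in\OO}\Delta(e)^ka_e+\sum_{z\in Z}(z-\chi_\ell(z))\,b_z$$
in $A^{\otimes4}$, with finite sums, in which the $a_e$ and $b_z$ lie in a finite-dimensional space independent of $\ell$.
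\end{lemma}

\begin{proof}
Finitely many $e$ suffice to span the $\Delta(e)^k$, and we can restrict $z$ to a finite set of generators. For a given finite-dimensional space of coefficients, the set of $\ell$ for which the identity can be solved is constructible, hence finite or cofinite. Countably many such spaces exhaust $A^{\otimes4}$. So it suffices to find an identity for each non-real $\ell$.

Suppose there is none. Then the right ideal in question is proper and lies in a maximal one. Passing to left modules by the antipode, we obtain a simple $A^{\otimes4}$-module $Y$ and a vector $v\neq0$ such that $\Delta(e)^kv=0$ for all $e\in\OO$ and $Z$ acts on $v$ by $\chi_\ell$.

Let $\mathfrak f\subset\fg^{\oplus4}$ be the subalgebra of elements acting locally finitely on $Y$. The singleton has infinitesimal character $(-1,d/2-1,\rho')$, which is singular for even $d$ and nonintegral for odd $d$. So $A$ has no nonzero finite-dimensional module, and $\mathfrak f$ contains none of the four summands $\fg_i$.

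Let $\fg_{ij}$ be the diagonal of $\fg_i\oplus\fg_j$. The subalgebra $\mathfrak f$ does not contain the antidiagonal, which generates $\fg_i\oplus\fg_j$. It also contains at most one of the $\fg_{ij}$. For two of them with a common index $i$ generate $\fg_i$, while two disjoint ones would make $v$ a $\fg$-finite vector, which is impossible for non-real $\ell$.

It follows that, for generic $e\in\OO$, none of the commuting factors of $\Delta(e)$ lies in $\mathfrak f$, with at most one exception, say $e_1+e_2$. Each factor is ad-nilpotent, so its generalized kernel is a submodule of $Y$. A factor outside $\mathfrak f$ is therefore injective. Since $v\neq0$, the exception occurs. Thus $\fg_{12}\subset\mathfrak f$, and $(e_1+e_2)^kv=0$ for generic $e\in\OO$, hence for all $e\in\OO$.

The finite-dimensional $\fg_{12}$-module generated by $v$ is then annihilated by the $k$-th power of every long root vector. So its weights satisfy $|\nu_1-\nu_2|<k$. Choose an irreducible constituent $U$ of it, and project $v$ to the isotypic component $U\otimes Y'$ of $Y$, where $Y'=\Hom_{\fg_{12}}(U,Y)$. This gives a nonzero $\fg$-map $U^*\otimes U(\fg)v\to Y'$, with $\fg$ acting on $Y'$ as $\fg_{34}$. By Kostant's theorem, $Y'$ has a nonzero vector of infinitesimal character $\chi_\ell+\nu$, where $|\nu_1-\nu_2|<k$.

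But $U(\fg_{34})$ acts through $A\otimes A$, which is faithful on $\bigoplus H_s$. The characters of the $H_s$ lie on the closed curve $(x,x-1,\rho')$, so $\chi_\ell+\nu$ lies on it too. Comparing the two non-real coordinates gives $t+1+\nu_1-\nu_2=\pm1$. This contradicts $t\geq k$.
\end{proof}

\begin{prop}\label{count}
There is a $t_0$ such that, for each $t\geq t_0$, every mode $M(\ell+t,\ell)\to H_0\otimes H_0$ is silent as soon as $\ell$ is large enough, depending on $t$.
\end{prop}

\begin{proof}
Put $n=\lfloor t^{2/3}\rfloor$ and take $t$ so large that $t\geq700n$. Only finitely many spaces $\cO_m$ will occur below, and they depend on $t$ but not on $\ell$. We take $\ell$ large with respect to all of them, and put $N=\ell+t$.

Choose a component $E_j$ of a field $c$, with $\ell\leq j\leq N$. Define a functional $\lambda$ on these spaces $\cO_m$ in three steps. First project to the isotypic component of type $M(N,\ell)$. Next apply the chosen component of $J_c$, which lands in the unique copy of $M(N,\ell)$ in $\Gamma(E_j)$. Then take the coefficient of the highest weight ground state. It suffices to prove that $\lambda$ vanishes on $\cO_0=H_0\otimes H_0$.

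We claim that
\begin{equation}\label{growth}
\dim\,\{\lambda\circ r|_{\cO_m}:r\in R_{23n}\}\leq C\,t\,n^{2d},
\end{equation}
where $C$ depends only on $d$ and $\kappa$. Indeed, $\lambda\circ r$ vanishes on each of the following:

(i) the irreducible summands whose parameters $(N',\ell')$ differ from $(N,\ell)$ by more than $161n$ in some coordinate, by (F3);

(ii) the images of the silent modes of the remaining types, by at most $23n$ applications of Theorem \ref{silent}, during which the excess stays at least $t-644n\geq14$;

(iii) the weight vectors whose energy or first $\so(d)$-weight differs from that of the chosen ground state by more than $161n$.

By (i) and (ii), there remain $O(n^2)$ symmetric types, each with multiplicity $O(t)$. Each of them is the tensor product of $\CC[P]$ with the harmonic polynomials of degree $\ell'$ on $\CC^d$. By (iii), only polynomials in $P$ of degree $O(n)$ matter, and these have dimension $O(n^d)$. Likewise only harmonic polynomials of first weight $\ell'-O(n)$ matter. They are obtained from the highest one by $O(n)$ applications of $d-2$ commuting lowering operators, so they have dimension $O(n^{d-2})$. This proves \eqref{growth}.

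Apply Lemma \ref{ideal} with $k=20n$, and choose $m_0$ so that all its coefficients map $\cO_0$ into $\cO_{m_0}$. Choose $m_1$ and $m_2$ with $A_n\cO_{m_0}\subset\cO_{m_1}$ and $R_{2n}\cO_{m_1}\subset\cO_{m_2}$. By \eqref{growth}, the restrictions to $\cO_{m_2}$ of the functionals $\lambda r$, $r\in R_{21n}$, are spanned by at most $Ctn^{2d}$ of them, say the $\lambda r_i$.

Fix $e\in\OO$ and take $\cQ$ from Lemma \ref{comm}. By \eqref{growth} again, the requirement that all $\lambda r_iQ$ vanish on $\cO_{m_1}$ imposes at most $C^2t^2n^{4d}$ linear conditions on $Q\in\cQ$. Since $d\geq3$, for large $t$ we have
$$\dim\cQ\geq c_0n^{8(d-1)}\geq c_0n^4\,n^{4d}>C^2t^2n^{4d}.$$
So some $Q\neq0$ satisfies the conditions. Then $\lambda(R_{21n}Q\,\cO_{m_1})=0$, and Lemma \ref{comm} gives $\lambda(\Delta(e)^{20n}\cO_{m_0})=0$.

This holds for every $e\in\OO$. Also $\lambda\circ(z-\chi_\ell(z))=0$ by construction. The identity of Lemma \ref{ideal} now gives $\lambda(\cO_0)=0$.
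\end{proof}

\section{Two scalar particles}

Proposition \ref{count} fixes the excess and lets the spin grow. A current with very many derivatives could satisfy it without vanishing. We need instead a single spin at which all large excesses are silent.

The module $H_0$ is the polynomial ring in $q_1+q_2$. Put
$$P_1=q_1+q_2,\quad P_2=q_3+q_4,\quad P=P_1+P_2,\quad r=\tfrac12(P_1-P_2),$$
so that $H_0\otimes H_0=\CC[P,r]$. On the $i$-th factor the lowering operators are
$$2(P_i\cdot\partial_i+d-2)\,\partial_{i\mu}-P_{i\mu}\,\partial_i^2 .$$
Write $\partial=\partial/\partial r$. The sum of these two operators preserves the degree in $r$, except for the term $\frac14(2(P\cdot\partial)\partial_\mu-P_\mu\partial^2)$. So the filtration by degree in $r$ is $\fg$-stable. By semisimplicity,
$$H_0\otimes H_0=\bigoplus_{n,\ell\geq0}M_{n,\ell},\qquad M_{n,\ell}\cong M(d-4+2n+\ell,\ \ell).$$
The ground states of $M_{n,\ell}$ are $u_n[Y]=(r^2)^nY(r)+\cdots$, where $Y$ is harmonic of degree $\ell$ and the omitted terms have lower degree in $r$. The module $M_{n,\ell}$ has excess $d-4+2n$, and it has parity $(-1)^\ell$ under $r\mapsto-r$. We call it silent if its inclusion is a silent mode.

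\begin{lemma}\label{rec}
There are $n_0$ and $\ell_2$ such that, for $n\geq n_0$ and $\ell\geq\ell_2$, if $M_{n,\ell+2}$, $M_{n-1,\ell+2}$ and $M_{n-2,\ell+2}$ are silent, then so is $M_{n,\ell}$.
\end{lemma}

\begin{proof}
Put $m_i=P_i^2$ and $\gamma=P_1\cdot P_2$. For a null vector $q$, put $\alpha=q\cdot P_1$ and $\beta=q\cdot P_2$, and consider the cubic form
$$\Psi(q)=\Psi^{\mu\nu\rho}q_\mu q_\nu q_\rho=m_1\beta^3-3\gamma\alpha\beta^2+m_2\alpha^3-3\gamma\alpha^2\beta .$$
Its coefficients have degree five in $P,r$ and are even in $r$. So they have degree at most four in $r$.

At $q_1$ and $q_2$ we have $\alpha=m_1/2$, and the two values of $\beta$ add up to $\gamma$. At $q_3$ and $q_4$ we have $\beta=m_2/2$, and the two values of $\alpha$ add up to $\gamma$. It follows that
$$h:=\sum_{i=1}^4\Psi(q_i)=-\tfrac12(m_1+m_2)\gamma^3+\tfrac14(m_1m_2-3\gamma^2)(m_1^2+m_2^2).$$
Thus $h$ lies in $\CC[P,r]$. With $\epsilon=P^2/4$ we have $m_{1,2}=r^2+\epsilon\pm P\cdot r$ and $\gamma=\epsilon-r^2$, which gives
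$$h=-\tfrac32(r^2-\epsilon)^2(P\cdot r)^2-\tfrac12(P\cdot r)^4+2\epsilon^2(r^2+\epsilon)(3r^2-\epsilon).$$
This has degree six in $r$, with leading term $-\frac32(r^2)^2(P\cdot r)^2$. For $u\in\CC[P,r]$ we have
\begin{equation}\label{hu}
hu=\xi_{\mu\nu\rho}\,(\Psi^{\mu\nu\rho}u),\qquad \xi_{\mu\nu\rho}=q_\mu q_\nu q_\rho\in F(3,3)\subset V .
\end{equation}

Take $u=u_{n-4}[Y]$, with $Y\neq0$ of degree $\ell+6$. We claim that $hu$ has a nonzero component in $M_{n,\ell}$. Multiplication by $r_\mu$ is a component of a $\fg$-map $\fg\otimes\cO_0\to\cO_0$, so by (F3) it changes the spin by at most one. Hence only the leading term of $h$ contributes, and each factor $r_\mu$ must lower the spin.

Identify $M_{a,j}$, through leading terms, with the harmonic polynomials of degree $j$ with coefficients in $\CC[P]$. We use the fact that
$$(P\cdot r)Y-\frac{r^2\,(P\cdot\partial)Y}{2j+d-2}$$
is harmonic when $Y$ is harmonic of degree $j$. It shows that the spin-lowering part of $P\cdot r$ raises $a$ by at most one, and that its component $M_{a,j}\to M_{a+1,j-1}$ is a nonzero multiple of $P\cdot\partial$.

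To treat $r^2$, let $c_a(r^2)^a(P\cdot\partial)^2Y$ be the part of $u_a[Y]$ that is quadratic in $P$ and of harmonic degree $j-2$ in $r$. The quadratic Casimir has the value $(N+d)N+j(j+d-2)$ on $M(N,j)$. It preserves the degree in $r$, apart from the term $-\frac14(2(P\cdot\partial)^2-P^2\partial^2)$. Put $z=2a+2j+d-2$. The values of the Casimir on $M_{a,j}$ and $M_{a,j-2}$ differ by $4(z+d-5)$, so the eigenvalue equation for $u_a[Y]$ gives
$$c_a=-\frac{z(z-2)}{8(z+d-5)(2j+d-2)(2j+d-4)} .$$
Since $d\geq3$, this is strictly decreasing in $a$. Now $r^2u_a[Y]-u_{a+1}[Y]$ has degree at most $2a+j$ in $r$. So the part of $r^2$ that lowers the spin by two raises $a$ by at most one. Its component $M_{a,j}\to M_{a+1,j-2}$ is $(c_a-c_{a+1})(P\cdot\partial)^2$.

The component of $hu$ in $M_{n,\ell}$ is therefore a nonzero multiple of $(P\cdot\partial)^6Y$. This proves the claim.

On the other hand, $\Psi^{\mu\nu\rho}u$ has components only in those $M_{a,j}$ with $j\geq\ell+2$ and $j\equiv\ell\pmod 2$. By (F3), such a component contributes in \eqref{hu} to the isotypic component of $M_{n,\ell}$ only if $|j-\ell|\leq3$ and $|2a+j-2n-\ell|\leq3$. This means that $j=\ell+2$ and $a\in\{n,n-1,n-2\}$. These three modules are silent.

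We may apply Theorem \ref{silent} to them with $m=0$, provided $n$ and $\ell$ exceed fixed bounds. It shows that a nonzero vector of $M_{n,\ell}$ lies in the span of the images of silent modes. The silent modes of a given type form a linear space, so $M_{n,\ell}$ is silent.
\end{proof}

\begin{prop}\label{uniform}
There are $n_1$ and $\ell_3$ such that $M_{n,\ell}$ is silent for all $n\geq n_1$ and all $\ell\geq\ell_3$.
\end{prop}

\begin{proof}
Choose $n_1\geq n_0$ with $d-4+2n_1\geq t_0$. By Proposition \ref{count}, there is an $\ell_3\geq\ell_2$ that serves for $n=n_1$ and for $n=n_1+1$. Suppose that it serves for $n-2$ and $n-1$. By Proposition \ref{count}, $M_{n,\ell}$ is silent for all sufficiently large $\ell$. Lemma \ref{rec} and descending induction on $\ell$ extend this to all $\ell\geq\ell_3$.
\end{proof}

\section{The higher spin gauge algebra is not local}

\begin{theorem}\label{main}
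In de Sitter or anti-de Sitter space of dimension at least four, no local gauge system of type A is bounded. That is, for every such system there are a Killing tensor $\xi$ and fields $\phi,\psi\in\Phi_0$ with
$$\sup_c\ \Bigl|\int T_2(\xi,\phi,\phi)^c\cdot J_c(\psi,\psi)\Bigr|=\infty .$$
In particular, $T_2(\xi,\phi,\phi)$ has nonzero components of infinitely many spins.
\end{theorem}

\begin{proof}
Suppose that the system is bounded. Fix an even $l\geq\max(\ell_3,2)$, and let $J_l(\phi,\psi)$ be the current of the field $\phi_l$ formed from two values $\phi,\psi$ of the scalar $\phi_0$. Write the free equation of that scalar as $\Box\phi=\sigma\phi$. We shall show that $J_l$ carries no charge.

Let $O_j(\phi,\psi)$ be the traceless symmetric part of $(\nabla_1-\nabla_2)^j\phi\psi$, where the subscripts indicate the factor acted on. Every invariant bilinear operator on scalars with values in $E_k$ has the form
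\begin{equation}\label{normal}
\sum_{j\leq k}\nabla^{k-j}f_j(\Box,\Box_1,\Box_2)\,O_j ,
\end{equation}
with polynomials $f_j$ and traceless symmetrized gradients. This follows by induction on the order. Indeed, the principal symbol is an $SO(d+1)$-invariant of two covectors $k_1,k_2$ and a null polarization vector. As $d+1\geq4$, it is a polynomial in their scalar products.

Let $E_{k,k}$ be the bundle of traceless tensors with two rows of length $k$. Let $\cC_k:\Gamma(E_k)\to\Gamma(E_{k,k})$ be the projection of the $k$-th derivative. By the branching rules, $E_{k,k}$ has no harmonic $F(N,\ell)$ with $\ell\neq k$, and it receives no map from $M(N,\ell)$ with $\ell\neq k$. The symbol of $\cC_kO_k$ is a nonzero multiple of the traceless part of $(k_1\wedge k_2)^k$. Pairing with powers of totally null bivectors shows that it is nonzero whenever $k_1\wedge k_2\neq0$.

We first determine $J_l$ on shell. Write its traceless part in the form \eqref{normal}, and put $f(x)=f_l(x,\sigma,\sigma)$. By (F2), this traceless part equals $f(\Box)O_l$ on $M_{n,l}$. By Proposition \ref{uniform}, it vanishes there for $n\geq n_1$. On the image of each of the finitely many remaining $M_{n,l}$, the operator $\Box$ acts by a scalar. So, for some polynomial $b\neq0$, the operator
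$$\cC_l\,b(\Box)f(\Box)\,O_l$$
vanishes on every $M_{n,l}$, and hence on all of $H_0\otimes H_0$.

The solutions in $H_0$ realize all finite jets of solutions. To see this, recall that they are spanned by the Taylor coefficients in $\zeta$ of the plane waves $(x\cdot\zeta)^{2-d}$, where $x$ is on the quadric and $\zeta$ is null. Since $2-d<0$, no traceless symmetrized derivative at $o$ vanishes on them. These derivatives have distinct $\fk$-types and determine the jets of a solution.

The symbol of the displayed operator therefore vanishes for all null $k_1,k_2$. It follows that $f=0$. Moreover, $J_l$ is symmetric and $O_{l-1}$ is antisymmetric. So, including the trace part of $J_l$, we have
\begin{equation}\label{trivial}
J_l(\phi,\psi)=\sum_{j\leq l-2}D_jO_j(\phi,\psi)+D(G\phi,\psi)+D(G\psi,\phi)
\end{equation}
for some invariant differential operators $D_j$ and $D$.

Now let $\xi$ be a parameter of $\phi_l$, and let $T(\xi,\phi)$ be the $\phi_0$-component of $T_1(\xi,\phi)$. Insert \eqref{trivial} in the polarization of \eqref{N1}. The terms containing $D$ can be absorbed by adding to $T$ an operator in $\nabla\xi$ and $\phi$. Call the result $T'$. It agrees with $T$ on Killing tensors.

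Take $\xi$ to be a harmonic of type $F(N,l-1)$, for any $N\geq l-1$. By (F1), $D_j^\dagger\nabla\xi=0$ for $j\leq l-2$. So, for all scalar harmonics $\phi,\psi$,
$$\int_ST'(\xi,\phi)\,G\psi+\int_ST'(\xi,\psi)\,G\phi=0 .$$
By \eqref{normal} and (F1), there is a polynomial $\tau$ such that, for these $\xi$,
$$\int_S\chi\,T'(\xi,\phi)=\int_S\xi\cdot\tau(\Box,\Box_1,\Box_2)\,O_{l-1}(\phi,\chi).$$
Put
$$\theta(x,x_1,x_2)=\tau(x,x_1,x_2)(x_2-\sigma)-\tau(x,x_2,x_1)(x_1-\sigma).$$
The two integral identities say that $\theta(\Box,\Box_1,\Box_2)O_{l-1}(\phi,\psi)$ contains no harmonic $F(N,l-1)$. It is thus annihilated by $\cC_{l-1}$. Taking symbols, now with $k_1,k_2$ arbitrary, we find that $\theta=0$.

Hence $\tau(x,x_1,x_2)$ is divisible by $x_1-\sigma$. The Killing tensors are the case $N=l-1$. For them, $T(\xi,\phi)$ is consequently a differential operator applied to $G\phi$, and it vanishes on solutions.

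This contradicts Definition \ref{typeA}. The element $p^{l-1}\in F(l-1,l-1)$ sends the ground state of $H_0$ to $p_1^{l-1}+p_2^{l-1}$. The monomials $p_1^ip_2^j$ are mutually orthogonal, so this vector is not orthogonal to $(p_1+p_2)^{l-1}\in H_0$. Its component in $H_0$ is therefore nonzero.
\end{proof}

In the formulation of \cite{FLS}, the gauge transformations are a map $\delta:\Xi\to\Hom(\Lambda^*\Phi,\Phi)$, where $\Lambda^*\Phi$ is the symmetric coalgebra. Their components are brackets of the sh-Lie algebra. The theorem leaves no space $\Phi$ for them to act on, whether they are asked to close off shell or only on shell.

\begin{corollary}\label{cor}
Consider Fronsdal fields in de Sitter or anti-de Sitter space of dimension at least four.

{\rm(i)} There is no local deformation of the free action and no local $\delta:\Xi_0\to\Hom(\Lambda^*\Phi_0,\Phi_0)$ of type A with $\delta(\xi)S=0$, even modulo $g^3$.

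{\rm(ii)} For a local gauge system of type A, there is no vector space of fields $\Phi\supset\Phi_0$ which contains $T_2(\Xi_0,\Phi_0,\Phi_0)$ and on which the series defining the cubic action converges.
\end{corollary}

\begin{proof}
Because the maps are local, a Killing tensor may be cut off outside the support of the fields. In (i) we thus obtain a local gauge system for which \eqref{series} is a finite sum. This contradicts Theorem \ref{main}.

In (ii), let $\chi=T_2(\xi,\phi,\phi)\in\Phi$ and $\psi\in\Phi_0$. Let $a,b$ be labels that occur in $\psi$, and let $c$ be one that does not. Add the terms with labels $a,b,c$ of the cubic action at $\chi+\psi$ and at $\chi-\psi$, and subtract twice the term at $\chi$. The result is a fixed nonzero multiple of $\int\chi^c\cdot J_c(\psi^a,\psi^b)$. The terms of a convergent series are bounded, so the system is bounded. This again contradicts Theorem \ref{main}.
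\end{proof}

\noindent{\bf Remark:} Nothing was assumed about the quartic vertex beyond its absence from \eqref{N2}. So the field variables envisaged in \cite{ST17}, with local cubic vertices and no quartic vertex, do not escape the conclusion if their gauge transformations are as in Definition \ref{system}.

\section{Field equations without an action}

Higher spin gravity is usually presented by field equations rather than by an action. For equations $G\phi+\frac g2J(\phi,\phi)+\cdots=0$, gauge covariance is expressed directly by \eqref{E1} and \eqref{E2}, with some local operators $B_{cb}(\xi)$. Our argument applies to this situation as well.

\begin{theorem}
Let $J,T_1,T_2,B$ be local maps, with $J$ symmetric, which satisfy \eqref{E1} and \eqref{E2} with a finite sum over $b$. Suppose that $T_1$ is of type A and that $T_1$ and $T_2$ preserve $\Phi_0$. Then, for all large even $l$, the source $J_l$ formed from two scalars $\phi_0$ has the form \eqref{trivial}. In particular, it is not a nonzero multiple of the spin $l$ Noether current of the scalar, with or without improvement terms.
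\end{theorem}

\begin{proof}
Up to \eqref{trivial}, we used the action only to derive \eqref{E1} and \eqref{E2}. We used boundedness only to show that $G_cy=0$ in the proof of Theorem \ref{silent}. Here $y$ itself vanishes for large $\ell$. Indeed, $T_2$ has components of bounded spin on inputs of bounded spin, and by (F1) these contain no harmonics with large $\ell'$. So \eqref{trivial} holds. The last part of the proof of Theorem \ref{main} shows that a Noether current of the type A symmetry cannot have that form.
\end{proof}

We close with the limits of these results. They concern Fronsdal fields, so they do not conflict with conformal higher spin gravity \cite{Se} or with chiral theories, which use other fields or other kinetic operators. The type A symmetry is a hypothesis, as it is in \cite{ST17}; the uniqueness results \cite{BPST,MZ} motivate it but are not used. Condition (a) is automatic in Corollary \ref{cor}(i), but it is a hypothesis in Theorem \ref{main}.

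We have not decided whether \eqref{N2} has a local solution $T_2$ with infinitely many components. If it has, then the polarized identity of order $g^3$ contains a series with unbounded terms. One might still try to give that identity a meaning by regularizing the series, by combining it with its permutations before summing, or by excluding general compactly supported fields. In none of these cases are the action and the gauge transformations given by convergent local expressions on a common space containing $\Phi_0$.

\end{document}
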